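# Roots of unity, coefficient fields, and undecidability theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathbb Q_p(\mu_{p^\infty})$, the maximal abelian extension of $\mathbb Q_p$ and its maximal tamely ramified extension are undecidable as fields with a predicate for the roots of unity. So is the common theory of the finite extensions of $\mathbb Q_p$. We then settle the decision problem for Hahn series fields over an infinite field $k$ of characteristic $p$, with a predicate for $k$: the dividing line is Kaplansky's hypothesis. Finally, we define $k[t]$ in $(k((t)),k)$ and deduce that the Ax–Kochen–Ershov principle fails for these pairs.

## 1. Introduction

Throughout, $p$ is a prime number. By the work of Ax–Kochen [AK] and Ershov [Ers65], every finite extension of $\mathbb Q_p$ has a decidable first-order theory. In residue characteristic zero, the theory of a henselian valued field is determined by those of its residue field and value group. This remains true when a coefficient field is named by a predicate (see [vdD14]).

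In mixed characteristic, the Teichmüller representatives take the place of a coefficient field. Van den Dries [vdD99] extended the Ax–Kochen–Ershov theory to Witt rings with a predicate for them, and Bélair, Macintyre and Scanlon [BMS07] treated the Witt Frobenius, from which they can be defined. In particular, the completed maximal unramified extension of $\mathbb Q_p$ is decidable with a predicate for its roots of unity. By work of Zilber, the roots of unity are also well behaved in $\mathbb C$ (see [vdDG06]).

Most known negative results involve a cross-section of the valuation, or the constant term of a series. Ax proved that $\mathbb F_q((t))$ is undecidable with a cross-section (see [BDL80]). Pheidas [Phe87] obtained this for the existential theory, and Kartas [Kar23] carried it over to the asymptotic theory of $p$-adic fields. Kartas [Kar24a] also proved that $k((t))$ is undecidable with the constant term map when $k$ is infinite. The work closest to ours is that of Cherlin [Che84], who combined the Artin–Schreier map with quantifiers over an infinite perfect field $k$ of constants. His idea underlies Section 3, and we regard the undecidability of $(k((t)),k)$ for such $k$ as his.

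This paper addresses two questions which, to our knowledge, have remained open. Does decidability with roots of unity survive ramification? For which power series fields of characteristic $p$ does decidability survive naming the coefficient field? We now state the answers.

### 1.1. Roots of unity in $p$-adic fields

For an algebraic extension $K$ of $\mathbb Q_p$, write $\mathcal O$ for its valuation ring and $\mu(K)$ for its group of roots of unity.

**Theorem 1.1** (Theorem 4.5). *The theory of $(K,\mathcal O,\mu(K))$ is undecidable in each of the following cases.*

* *(a) $K$ contains $\mu_{p^\infty}$ and has a finite extension of degree divisible by $p$.*
* *(b) The residue field is infinite, and the value group is neither discrete nor $p$-divisible.*
* *(c) $\mu(K)$ is infinite, and $K$ is Galois over a finite extension of $\mathbb Q_p$, with inertia group an infinite $p$-adic Lie group.*

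*In (b) and (c) the predicate $\mathcal O$ can be omitted.*

Case (b) contains the maximal tamely ramified extension. Case (c) contains $\mathbb Q_p(\mu_{p^\infty})$ and $\mathbb Q_p^{\rm ab}$. More generally, it contains every infinitely ramified abelian extension of a $p$-adic field that has infinitely many roots of unity. There is also a version for families whose individual members are decidable.

**Theorem 1.2** (Theorem 4.6). *For fixed $p$, no algorithm decides whether a sentence holds in $(F,\mu(F))$ for all finite extensions $F$ of $\mathbb Q_p$. The same is true if $F$ ranges only over the fields $\mathbb Q_p(\zeta_n)$, or only over the tamely ramified extensions.*

The proofs code finite graphs, in two different ways. Suppose first that the residue field is infinite. For suitable $x$, the condition that $b\sum_j a_jx^{p^j}$ be of the form $z^p-z$ modulo $\mathcal O$ is an additive polynomial equation in the Teichmüller representative $b$. A fixed formula thus defines finite sets of unbounded size. If instead $K\supset\mu_{p^\infty}$, the finite groups $\mu_{p^n}$ are already uniformly definable. An interpolation lemma for Artin–Schreier classes then defines all subsets of $\mu_{p^n}/\mu_{p^2}$ by one formula.

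### 1.2. Hahn series and Kaplansky's hypothesis

Let $k$ be a field of characteristic $p$ and $\Gamma$ an ordered abelian group. Write $\mathcal H(k,\Gamma)$ for the Hahn series field $k((t^\Gamma))$ with predicates for its valuation ring and for $k$. We say that $(k,\Gamma)$ satisfies *Kaplansky's hypothesis* if $k$ has no finite extension of degree divisible by $p$ and $\Gamma=p\Gamma$.

**Theorem 1.3** (Theorem 5.3). *Let $k$ be infinite and $\Gamma\neq0$. Then $\mathcal H(k,\Gamma)$ is decidable if and only if $(k,\Gamma)$ satisfies Kaplansky's hypothesis and both $k$ and $\Gamma$ are decidable.*

The "if" direction is a routine consequence of [Kap42], so the content lies in the converse. Without the predicate for $k$, Kuhlmann [Kuh16] proved relative decidability whenever $k$ is perfect and $\Gamma=p\Gamma$. Theorem 1.3 shows that his theorem does not extend to the language with a coefficient field.

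### 1.3. Polynomials inside Laurent series

For $\Gamma=\mathbb Z$ we can say much more.

**Theorem 1.4** (Theorem 6.2, Corollaries 6.3 and 6.4). *Let $k$ be any infinite field of characteristic $p$. The ring $k[t]$, the set $t^{\mathbb N}$ and the coefficient function are definable in $\mathcal H(k,\mathbb Z)$ from the parameter $t$. This structure interprets second-order arithmetic. Moreover, there is a field $l\equiv k$ with $\mathcal H(l,\mathbb Z)\not\equiv\mathcal H(k,\mathbb Z)$.*

The idea is to store a finite sequence of polar parts in a single element, one for each power of Frobenius. One quantifier over $k$ can then check all the steps of Horner's rule at once.

### 1.4. Remaining questions

Our results do not decide the theory of the pure field $\mathbb F_q((t))$, which remains open; see [AF26] and [Dit26] for recent work on its existential fragments. Theorem 1.1 is also not a classification of all algebraic extensions of $\mathbb Q_p$. Outside case (c), it says nothing about fields with $p$-divisible value group that do not contain $\mu_{p^\infty}$.

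### Notation

A valued field $(K,v)$ has valuation ring $\mathcal O$, maximal ideal $\mathfrak m$, residue field $k$ and value group $\Gamma$. Structures are taken in the language of rings with the indicated unary predicates. We put $\wp(z)=z^p-z$, and $k^{p^N}$ denotes the subfield of $p^N$-th powers.

## 2. Finite graphs and abstract undecidability results

By a *graph* we mean a non-empty set with a binary relation. This section recalls the standard passage from finite graphs to undecidability, and adapts it to fields of characteristic $p$.

**Definition 2.1.** Let $\delta(x;w)$, $\eta(x,x';w)$ and $\varepsilon(x,x';w)$ be formulas in tuples of variables. A tuple $w$ in a structure is *admissible* if $\delta$ defines a non-empty set, $\eta$ an equivalence relation on it, and $\varepsilon$ an $\eta$-invariant relation. Write $G_w$ for the quotient graph. A class $\mathcal C$ of structures *codes the finite graphs* if, for one choice of the three formulas, every finite graph is isomorphic to $G_w$ for an admissible $w$ in some member of $\mathcal C$. We use the same term for a single structure.

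**Lemma 2.2.** *If $\mathcal C$ codes the finite graphs, then the theory of every class containing $\mathcal C$ is undecidable.*

*Proof.* We use Trakhtenbrot's inseparability theorem ([Tra53], see [BGG97]): no decidable set of sentences about graphs contains all valid sentences and consists of sentences true in all finite graphs. For a sentence $\varphi$ about graphs, let $\varphi^*$ say that $G_w\models\varphi$ for all admissible $w$. If a class containing $\mathcal C$ had a decidable theory $T$, then $\{\varphi:\varphi^*\in T\}$ would be such a set. ∎

**Remark 2.3.** Suppose that each member of $\mathcal C$ is interpreted in a member of $\mathcal C'$ by fixed formulas with parameters. If $\mathcal C$ codes the finite graphs, so does $\mathcal C'$, since the parameters can be added to $w$.

**Lemma 2.4.** *Let $G$ be a graph with $n$ vertices, and $k_0$ a field with more than $n^4$ elements. There are $d\in k_0$ and $X,Y\subset k_0$ of size at most $n^2$ such that $G$ is isomorphic to $X$ with the relation $a+da'\in Y$.*

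*Proof.* Identify the vertices with a subset $X$ of $k_0$. The map $(a,a')\mapsto a+da'$ is injective on $X^2$ for all but at most $n^4$ values of $d$. Choose such a $d$, and let $Y$ be the image of the relation. ∎

**Lemma 2.5.** *For every $n$ there is an integer $B(n)$ with the following property. Let $k_0$ be a field of characteristic $p$ with more than $B(n)$ elements, and let $X\subset k_0$ have size at most $n$. Then there are $\mathbb F_p$-subspaces $V,V'\subset k_0$ of dimension at most $n$, and $c\in k_0\setminus V$, such that*
$$X=\{b\in V:(c+b)^{-1}\in V'\}.$$

*Proof.* Let $V$ be the span of $X$. There are fewer than $p^{p^n}$ non-trivial $\mathbb F_p$-combinations of the rational functions $(C+b)^{-1}$, $b\in V$. Each is non-zero and has fewer than $p^n$ zeros. If $k_0$ is large enough, we can therefore choose $c\notin V$ such that the elements $(c+b)^{-1}$, $b\in V$, are linearly independent over $\mathbb F_p$. Let $V'$ be the span of those with $b\in X$. ∎

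**Proposition 2.6.** *Let $\mathcal C$ be a class of structures, each with a uniformly interpreted field $k$ of characteristic $p$ and a uniformly definable family $\mathcal Z$ of subsets of $k$. Suppose that for every $N\geq1$ there is a member with $|k|\geq N$ in which $\mathcal Z$ contains all $\mathbb F_p$-subspaces of $k^{p^N}$ of dimension at most $N$. Then $\mathcal C$ codes the finite graphs.*

*Proof.* Given a graph with $n$ vertices, take $N>\max(n^4,B(n^2))$. Apply Lemma 2.4 to $k_0=k^{p^N}\cong k$, and then Lemma 2.5 to $X$ and to $Y$. The graph is now defined by fixed formulas from four members of $\mathcal Z$ and three elements of $k$. ∎

## 3. Constants and additive polynomials

In this section $K$ has residue characteristic $p$ and may have characteristic $0$ or $p$. We do not assume that it is henselian.

### 3.1. The Artin–Schreier subgroup

**Definition 3.1.** A *system of constants* is a set $\Lambda\subset\mathcal O$ of representatives for $k$ whose image in $\mathcal O/p\mathcal O$ is a subring. We write $[a]\in\Lambda$ for the representative of $a\in k$.

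Thus $a\mapsto[a]$ is a ring homomorphism modulo $p\mathcal O$. In characteristic $p$, a system of constants is a coefficient field. In an algebraic extension of $\mathbb Q_p$, the Teichmüller representatives form one.

Consider the definable sets
$$M=\{y\in K:py\in\mathcal O\},\qquad W=\{\wp(z):z^p\in M\}+\mathcal O.$$
The set $M$ is an $\mathcal O$-module containing $\mathcal O$, and $z^p\in M$ implies $z\in M$. In characteristic $p$ we have $M=K$.

**Lemma 3.2.** *The set $W$ is a subgroup of $M$, and $z^p\equiv z\pmod W$ whenever $z^p\in M$. Every element of $W$ of negative valuation lies in $K^{\times p}(1+\mathfrak m)$.*

*Proof.* Suppose $z^p,z'^p\in M$. Then every monomial of degree $p$ in $z,z'$ lies in $M$, and hence so does $(z-z')^p$. The difference $\wp(z-z')-\wp(z)+\wp(z')$ is $p$ times an integral combination of these monomials, so it lies in $\mathcal O$. This shows that $W$ is a subgroup, and the congruence follows from the definition. If $y\in\wp(z)+\mathcal O$ and $v(y)<0$, then $v(z)<0$ and $y\in z^p(1+\mathfrak m)$. ∎

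For $y_1,y_2\in M$, put
$$Z(y_1,y_2)=\{b\in k:[b]y_1\in W\text{ and }[b]y_2\in W\}.$$
This is a definable family in $(K,\mathcal O,\Lambda)$, given by a formula that depends only on $p$.

**Definition 3.3.** A *test pair of order $N$* is a pair $x_1,x_2\in K$ such that $x_1^{p^N},x_2^{p^N}\in M$ and $Z(x_1^{p^N},x_2^{p^N})=\{0\}$.

**Proposition 3.4.** *If there is a test pair of order $N$, then every $\mathbb F_p$-subspace $V\subset k^{p^N}$ of dimension at most $N$ has the form $Z(y_1,y_2)$.*

*Proof.* The polynomial $P(X)=\prod_{a\in V}(X-a)$ is additive and has coefficients in $k^{p^N}$. We can therefore write $P(X)=\sum_{i=0}^N(a_iX)^{p^i}$ with $a_i\in k$. For $r=1,2$, put
$$y_r=\sum_{i=0}^N[a_i]\,x_r^{p^{N-i}}\in M.$$
By Lemma 3.2 and the inclusion $pM\subset\mathcal O$, we have for all $b\in k$
$$[b]y_r\equiv\sum_{i=0}^N\bigl([a_i][b]\,x_r^{p^{N-i}}\bigr)^{p^i}\equiv[P(b)]\,x_r^{p^N}\pmod W.$$
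Hence $b\in Z(y_1,y_2)$ if and only if $P(b)=0$. ∎

Together with Proposition 2.6, this gives the following criterion.

**Theorem 3.5.** *Let $\mathcal C$ be a class of triples $(K,\mathcal O,\Lambda)$. Suppose that for every $N\geq1$ some member has a test pair of order $N$ and satisfies $|k|\geq N$. Then $\mathcal C$ codes the finite graphs.* ∎

### 3.2. Construction of test pairs

**Proposition 3.6.** *Let $x_1,x_2$ have negative valuation. Suppose that $x_1^{p^N},x_2^{p^N}\in M$ and $x_1/x_2\notin K^{\times p}(1+\mathfrak m)$. Then $x_1,x_2$ is a test pair of order $N$.*

*Proof.* Otherwise, choose $j\leq N$ minimal such that $Z(x_1^{p^j},x_2^{p^j})$ contains some $c\neq0$. By Lemma 3.2, both $[c]x_1^{p^j}$ and $[c]x_2^{p^j}$ lie in $K^{\times p}(1+\mathfrak m)$. If $j=0$, this contradicts the hypothesis on $x_1/x_2$. If $j\geq1$, it shows that $c=d^p$ for some $d\in k$. Then
$$[d]x_r^{p^{j-1}}\equiv[c]x_r^{p^j}\equiv0\pmod W\qquad(r=1,2),$$
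contrary to the minimality of $j$. ∎

The next construction applies even when $k$ is perfect and $\Gamma$ is $p$-divisible.

**Proposition 3.7.** *Let $\varpi\in\mathcal O$ divide $p$. Suppose that, for some $m\in\mathbb Z[1/p]_{>0}$, there is an isomorphism*
$$\mathcal O/\varpi\mathcal O\cong k[t^{1/p^\infty}]/(t^m)$$
*carrying the image of $\Lambda$ onto $k$. Then there are test pairs of every order $N\geq1$.*

*Proof.* Choose $\epsilon\in\mathbb Z[1/p]_{>0}$ with $p^N\epsilon<m$, and a lift $\tau\in\mathfrak m$ of $t^\epsilon$. Since $\tau^{p^N}\notin\varpi\mathcal O$, the element $\tau^{p^N}$ divides $\varpi$, so $\tau^{-p^N}\in M$. We show that $x_1=x_2=\tau^{-1}$ is a test pair. Put $\sigma=\tau^{p^{N-1}}$ and $\delta=p^{N-1}\epsilon$.

Suppose that $[c]\sigma^{-p}-\wp(z)\in\mathcal O$ with $c\neq0$. Then $w=\sigma z$ is a unit, and
$$[c]-w^p+\sigma^{p-1}w\in\sigma^p\mathcal O.$$
Let $c'\in k^\times$ be the image of $[c]$, and let $\tilde w\in k[t^{1/p^\infty}]$ represent the image of $w$. Since $p\delta<m$, the element $c'-\tilde w^p+t^{(p-1)\delta}\tilde w$ is divisible by $t^{p\delta}$. Let $h$ be the sum of the terms of $t^{-\delta}\tilde w$ with negative exponent. We obtain
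$$h^p-h=c't^{-p\delta}.$$
So $h$ is a non-zero finite sum. If its extreme exponents are $\alpha\leq\beta<0$, then both $t^{p\alpha}$ and $t^\beta$ occur in $h^p-h$. This is a contradiction. ∎

**Corollary 3.8.** *Let $K$ be a non-trivially valued field of characteristic $p$ with an infinite coefficient field $k$. If $k$ is imperfect or $\Gamma\neq p\Gamma$, then $(K,\mathcal O,k)$ codes the finite graphs. So does the perfect closure of $k((t))$, for $k$ infinite and perfect.*

*Proof.* In the first case there is a non-zero $\theta\in\mathcal O$ outside $K^{\times p}(1+\mathfrak m)$. Take any $x_1$ of negative valuation, put $x_2=x_1/\theta$, and apply Proposition 3.6. In the second case apply Proposition 3.7 with $\varpi=t$. Theorem 3.5 concludes the proof. ∎

## 4. Roots of unity and the cyclotomic tower

We now prove Theorems 1.1 and 1.2. On algebraic extensions of $\mathbb Q_p$ we normalize $v(p)=1$.

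### 4.1. Recovering the valuation and the constants

The first lemma is a standard variant of a formula of Julia Robinson.

**Lemma 4.1.** *Let $K$ be any henselian valued field with archimedean value group. Suppose that $\ell\geq2$ and $\pi\in K^\times$ satisfy $v(\pi)\notin\ell\Gamma$. Then $\mathcal O$ is defined from $\pi$ by a ring formula that depends only on $\ell$.*

*Proof.* Let $I$ be the set of $x$ for which $z^\ell-z=\pi x^\ell$ has a solution. Note that $v(\pi x^\ell)\neq0$. If this value is positive, there is a solution by Hensel's lemma. If it is negative there is none, since it does not lie in $\ell\Gamma$. So $I=\{x:v(\pi x^\ell)>0\}$. As $\Gamma$ is archimedean, $\mathcal O=\{a:aI\subset I\}$. ∎

**Lemma 4.2.** *Let $K$ be algebraic over $\mathbb Q_p$, and put $\mu_0=\mu(K)\cup\{0\}$. The set of Teichmüller representatives is*
$$\{b^{p^2}:b\in\mu_0,\ b+1\in\mu_0+p\mathcal O\}.$$

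*Proof.* Every Teichmüller representative $b$ satisfies the condition, and the $p^2$-th power map permutes these representatives. This gives one inclusion.

Conversely, let $b,b'\in\mu_0$ with $b+1\equiv b'\pmod p$. If $b=0$ there is nothing to prove. If $b'=0$, then $b=\pm1$, and $b^{p^2}$ is a Teichmüller representative. Otherwise write $b=\beta u$ and $b'=\beta'u'$, with $\beta,\beta'$ of order prime to $p$ and $u,u'$ of $p$-power order. Let $\zeta$ generate the group $\langle u,u'\rangle$, of order $p^n$. It suffices to show that $n\leq2$.

Suppose $n\geq3$. Write $u=\zeta^a$ and $u'=\zeta^{a'}$ with $a,a'\geq0$ not both divisible by $p$. Modulo $p$, the ring of integers of $\mathbb Q_p(\beta,\beta',\zeta)$ is $\mathbb F[s]/(s^e)$, where $\mathbb F$ is a finite field, $\zeta=1+s$ and $e=(p-1)p^{n-1}\geq3$. Thus
$$\beta(1+s)^a+1\equiv\beta'(1+s)^{a'}\pmod{s^3}.$$
Apply the operator $(1+s)\,d/ds$ zero, one and two times, and set $s=0$. In $\mathbb F$ we get
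$$\beta+1=\beta',\qquad a\beta=a'\beta',\qquad a^2\beta=a'^2\beta'.$$
By the second equation, $a$ and $a'$ are both non-zero in $\mathbb F$. The last two equations then give $a=a'$ and $\beta=\beta'$, contradicting the first. ∎

### 4.2. Interpolation of Artin–Schreier classes

Without the bound on $y$, the next lemma is essentially an observation of Kaplan, Scanlon and Wagner [KSW11]. The bound is what allows us to use it modulo $p$.

**Lemma 4.3.** *Let $L$ be a perfect field of characteristic $p$ with a real valuation. Let $r\geq0$, and let $b_1,\dots,b_n\in\mathcal O_L$ be such that every non-trivial $\mathbb F_p$-combination of them has valuation at most $r$. For all $c_1,\dots,c_n\in L$ and $\epsilon>0$, there is $y\in L$ with*
$$v(y)\geq-r-\epsilon\qquad\text{and}\qquad b_iy\equiv c_i\pmod{\wp(L)}\quad(1\leq i\leq n).$$

*Proof.* We use induction on $n$; for $n=0$ take $y=0$. Reorder so that $v(b_1)$ is minimal. Since $c\equiv c^{1/p}$ modulo $\wp(L)$, we may assume $v(c_1)\geq-\epsilon$. Put
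$$r'=r-v(b_1)\geq0,\qquad\beta_i=b_i/b_1\in\mathcal O_L,\qquad b_i'=\beta_i^{1/p}-\beta_i\quad(i\geq2).$$
For a non-trivial combination $\beta=\sum_{i\geq2}e_i\beta_i$ with $e_i\in\mathbb F_p$, we have
$$\Bigl(\sum_{i\geq2}e_ib_i'\Bigr)^p=\beta-\beta^p=-\prod_{e\in\mathbb F_p}(\beta-e).$$
Each factor has valuation at most $r'$, and at most one is a non-unit. Hence $v(\sum e_ib_i')\leq r'/p$.

By induction there is $u$ with $v(u)\geq-(r'+\epsilon)/p$ and $b_i'u\equiv c_i-\beta_ic_1$ for all $i\geq2$. Put $y=(c_1+u^p-u)/b_1$. Then $v(y)\geq-r-\epsilon$ and $b_1y\equiv c_1$. For $i\geq2$,
$$b_iy=\beta_ic_1+\beta_iu^p-\beta_iu\equiv\beta_ic_1+b_i'u\equiv c_i.\qquad∎$$

To return to characteristic zero we use tilting, which was brought into decidability questions by Kartas [Kar24b]. We need the following consequence of [Sch12, Lemma 3.4 and Theorem 3.7]. If $K$ is algebraic over $\mathbb Q_p(\mu_{p^\infty})$, its completion is perfectoid. The tilt $L$ is a complete perfect field of characteristic $p$, with the same value group and the same absolute Galois group as $K$. For $\varpi\in L$ of valuation $1$, there is a ring isomorphism
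$$\mathcal O_L/\varpi\mathcal O_L\cong\mathcal O/p\mathcal O\tag{4.1}$$
that preserves valuations smaller than $1$.

**Proposition 4.4.** *Let $K$ be algebraic over $\mathbb Q_p(\mu_{p^\infty})$, and suppose that $K$ has a Galois extension of degree $p$. Then $(K,\mathcal O,\mu_{p^\infty})$ codes the finite graphs.*

*Proof.* The tilt $L$ has a Galois extension of degree $p$, so there is $c\in L\setminus\wp(L)$. By completeness, $\mathfrak m_L\subset\wp(L)$. Put $r_0=1/(p(p-1))<1$, and choose $\sigma\in\mathcal O_L$ with $v(\sigma^p)=r_0$.

Let $\zeta$ be a primitive $p^n$-th root of unity, $n\geq2$. The group
$$\mu_{p^n}=\{\xi\in\mu_{p^\infty}:v(\xi-1)\geq v(\zeta-1)\}$$
is definable from $\zeta$ by a formula independent of $n$. We claim that one further formula defines all subsets of $C_n=\mu_{p^n}/\mu_{p^2}$.

The elements $\zeta^a$ with $0\leq a<p^{n-2}$ represent $C_n$. Let $b_a\in\mathcal O_L$ correspond to $\zeta^a$ under (4.1). A non-trivial $\mathbb F_p$-combination of the $\zeta^a$ in $\mathcal O/p\mathcal O$ is a non-zero polynomial in $\zeta-1$ of degree less than $p^{n-2}$. Its valuation is therefore at most
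$$(p^{n-2}-1)\,v(\zeta-1)<r_0,$$
and the same bound holds for the $b_a$. Given a set $I$ of indices, Lemma 4.3 provides $y\in L$ with $v(y)>-r_0$ such that $b_ay\equiv0$ for $a\in I$ and $b_ay\equiv c$ otherwise.

Put $h=\sigma^py\in\mathcal O_L$. For $b\in\mathcal O_L$ we have
$$by\in\wp(L)\iff\exists w\in\mathcal O_L:\ bh-w^p+\sigma^{p-1}w\in\sigma^p\mathfrak m_L.\tag{4.2}$$
Indeed, if $by=\wp(z)$, then $w=\sigma z$ is integral and makes the expression vanish. Conversely, divide by $\sigma^p$ and use $\mathfrak m_L\subset\wp(L)$.

As $r_0<1$, the right side of (4.2) is a condition in the ring (4.1). Choose $h',\sigma'\in\mathcal O$ corresponding to $h,\sigma$. In $K$, the condition is expressed by the formula
$$\theta(b;h',\sigma'):\qquad\exists w\in\mathcal O:\ bh'-w^p+\sigma'^{\,p-1}w\in\sigma'^{\,p}\mathfrak m.$$
Every $\xi\in\mu_{p^2}$ has $v(\xi-1)\geq r_0$, and $h'\in\mathfrak m$. So on $\mu_{p^n}$ the truth of $\theta$ depends only on the class in $C_n$. It holds exactly on the classes of the $\zeta^a$ with $a\in I$. This proves the claim.

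Now let $G$ be a graph on $\{1,\dots,d\}$, and choose $n$ with $p^{n-2}>3\cdot4^d$. Let $X\subset C_n$ consist of the classes of the $\zeta^{4^i}$. Let $Y\subset C_n$ consist of the classes of the $\zeta^{4^i+2\cdot4^j}$ with $(i,j)$ an edge. The integer $4^i+2\cdot4^j$ determines $(i,j)$. Hence $G$ is isomorphic to $X$ with the relation $\xi\xi'^2\in Y$. ∎

### 4.3. The undecidability theorems

We recall one more result, due to Sen [Sen72] and to Fontaine and Wintenberger [Win83]. Let $E$ be a complete discretely valued field of characteristic zero with perfect residue field $k$ of characteristic $p$. Let $E'/E$ be an infinite totally ramified Galois extension whose group is a $p$-adic Lie group. Then the completion of $E'$ is perfectoid, and its tilt is the completed perfect closure of $k((t))$.

**Theorem 4.5.** *In each of the cases (a), (b), (c) of Theorem 1.1, the structure $(K,\mathcal O,\mu(K))$ codes the finite graphs, and hence is undecidable. In (b) and (c) the same holds for $(K,\mu(K))$.*

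*Proof.* (a) Some finite Galois extension of $K$ has an automorphism of order $p$. Its fixed field $K'$ has a Galois extension of degree $p$. A basis of $K'/K$ interprets $K'$ in $K$. The valuation ring of $K'$ consists of the elements with norm in $\mathcal O$, and $\mu_{p^\infty}=\mu(K)\cap(1+\mathfrak m)$. Apply Proposition 4.4 to $K'$, and then Remark 2.3.

(b) By Lemma 4.2, the Teichmüller representatives are definable. The group $p\Gamma$ is dense in $\mathbb R$, and hence so is each of its cosets. Given $N$, we can thus choose $\gamma\in\Gamma\setminus p\Gamma$ with $0<2p^N\gamma\leq1$. If $v(x)=-\gamma$, then $x^2,x$ is a test pair of order $N$ by Proposition 3.6. Apply Theorem 3.5.

(c) Apply the result just recalled over the completion of the fixed field of the inertia group. It shows that the completion of $K$ is perfectoid, with tilt the completed perfect closure of $k((t))$. In particular $\Gamma\cong\mathbb Z[1/p]$, the field $K$ has an extension of degree $p$, and
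$$\mathcal O/p\mathcal O\cong k[t^{1/p^\infty}]/(t^m)$$
for some $m$. Since $\mu(K)$ is infinite, either $\mu_{p^\infty}\subset K$ or $k$ is infinite. In the first case (a) applies. In the second, note that the isomorphism carries the non-zero Teichmüller representatives onto $k^\times$, since on both sides these are the roots of unity of order prime to $p$. We conclude by Lemma 4.2, Proposition 3.7 and Theorem 3.5.

In (b) and (c) the value group is not divisible, so Lemma 4.1 and Remark 2.3 allow us to omit $\mathcal O$. Undecidability follows from Lemma 2.2. ∎

**Theorem 4.6.** *Let $\mathcal C$ be a class of finite extensions of $\mathbb Q_p$ on which the minimum of the ramification index and the residue degree is unbounded. Then the common theory of the structures $(F,\mu(F))$, $F\in\mathcal C$, is undecidable. So is the common theory of the pairs $(\mathbb F_{p^f}((t)),\mathbb F_{p^f})$, $f\geq1$.*

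*Proof.* By Lemmas 4.1 and 4.2, the valuation ring and the constants are uniformly definable from a uniformizer $\pi$. By Proposition 3.6, $\pi^{-2},\pi^{-1}$ is a test pair of order $N$ as soon as the ramification index is at least $2p^N$. In characteristic $p$ it is a test pair of every order. Apply Theorem 3.5, Remark 2.3 and Lemma 2.2. ∎

**Remark 4.7.** The kernel of the $p$-adic logarithm on $\mathcal O^\times$ is $\mu(K)$. The results of this section in characteristic zero therefore also hold with the graph of $\log\colon\mathcal O^\times\to K$ in place of $\mu(K)$.

## 5. Hahn series and Kaplansky's hypothesis

Corollary 3.8 leaves the case where $k$ is perfect and $\Gamma=p\Gamma$. Here every polar part is an Artin–Schreier value, so there are no test pairs. We use instead the Artin–Schreier extensions of the residue field.

**Proposition 5.1.** *Let $k$ be an infinite perfect field of characteristic $p$ with a finite extension of degree divisible by $p$, and let $\Gamma=p\Gamma\neq0$. Then $\mathcal H(k,\Gamma)$ codes the finite graphs.*

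*Proof.* Some finite extension $k'$ of $k$ has a Galois extension of degree $p$, and a basis of $k'/k$ interprets $\mathcal H(k',\Gamma)$ in $\mathcal H(k,\Gamma)$. We may therefore assume $\wp(k)\neq k$.

Write $K=K_-\oplus k\oplus\mathfrak m$, where $K_-$ consists of the series with negative support. The map $\wp$ preserves the summands, and it is surjective on $\mathfrak m$ by Hensel's lemma.

It is also surjective on $K_-$, because $y=\wp(\sum_{j\geq1}y^{1/p^j})$ for $y\in K_-$. To see that this sum exists, consider an infinite sequence of distinct pairs $(\gamma,j)$ with $\gamma$ in the support of $y$. It has a subsequence along which both coordinates are non-decreasing. Since $\gamma<0$, the values $\gamma/p^j$ increase strictly along it. So the union of the supports is well ordered, and each exponent occurs finitely often.

Thus $\wp(K)=K_-\oplus\wp(k)\oplus\mathfrak m$. It follows that the constant term $\operatorname{ct}(y)$ is definable: it is the unique $a\in k$ such that $b(y-a)\in\wp(K)$ for all $b\in k$.

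We finish by adapting Kartas's treatment of the constant term map [Kar24a]. Fix $s=t^\gamma$ with $\gamma>0$. For $f\in k[X]$ and $b\in k$,
$$\operatorname{ct}\Bigl(\frac{f(1/s)}{1-bs}\Bigr)=f(b).$$
Hence the formula $\operatorname{ct}(y/(1-bs))=0$ defines every finite subset of $k$ as $y$ varies. Apply Lemma 2.4. ∎

For completeness we include the classical argument in the positive direction.

**Proposition 5.2.** *Suppose that $(k,\Gamma)$ satisfies Kaplansky's hypothesis. The theory of $\mathcal H(k,\Gamma)$ is axiomatized by the following conditions: the field is henselian of characteristic $p$ and has no finite extension of degree divisible by $p$; the predicate is a coefficient field elementarily equivalent to $k$; and the value group is elementarily equivalent to $\Gamma$.*

*Proof.* A Hahn series field is maximal, hence henselian and defectless. The degree of a finite extension is thus the product of its ramification index and residue degree, both prime to $p$. So $\mathcal H(k,\Gamma)$ satisfies the axioms.

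For completeness, let $K_1,K_2$ be $\aleph_1$-saturated models. They have cross-sections $s_1,s_2$ (see [vdD14]). Call a countable subfield $E\subset K_i$ *good* if it contains the constants $[k_E]$ lifting its residue field, and the image $s_i(\Gamma_E)$ of its value group. Let $\mathcal I$ be the set of valued field isomorphisms between good subfields that respect constants and cross-sections, and that induce partial elementary maps on residue fields and value groups. It contains the identity of $\mathbb F_p$. We show that $\mathcal I$ is a back-and-forth system.

Let $f\in\mathcal I$ have domain $E$, and let $x\in K_1$. By taking the union of a chain, we find countable elementary substructures $k'\supset k_E$ and $\Gamma'\supset\Gamma_E$ of the residue field and value group of $K_1$ with the following property: for $E_1=E([k'],s_1(\Gamma'))$, the field $E_1(x)$ has residue field $k'$ and value group $\Gamma'$. By saturation, the maps induced by $f$ extend to elementary maps on $k'$ and $\Gamma'$.

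Let $(a_\mu)$ be a basis of $k'/k_E$, and $(\gamma_\nu)$ a set of representatives for $\Gamma'/\Gamma_E$. For $e_{\mu\nu}\in E$,
$$v\Bigl(\sum e_{\mu\nu}[a_\mu]s_1(\gamma_\nu)\Bigr)=\min\bigl(v(e_{\mu\nu})+\gamma_\nu\bigr),$$
and the same holds in $K_2$. So $f$ extends to a member $f'\colon E_1\to E_2$ of $\mathcal I$.

Choose $L_i$ maximal among the immediate extensions of $E_i$ inside $K_i$, with $x\in L_1$. We claim that $L_i$ has no proper immediate extension at all. Its residue field and value group are elementary substructures of those of $K_i$. Its algebraic closure in $K_i$ is therefore immediate, and so equals $L_i$. Consequently $L_i$ is henselian and has no finite extension of degree divisible by $p$. By Ostrowski's lemma it has no proper immediate algebraic extension.

If $L_i$ had a proper immediate extension, it would thus contain a pseudo-Cauchy sequence of transcendental type without a limit [Kap42, Theorems 1 and 3]. The value group is countable, so we may take this sequence of length $\omega$. By saturation it has a limit in $K_i$, which generates a proper immediate extension [Kap42, Theorem 2]. This contradiction proves the claim.

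By [Wha57], our form of Kaplansky's hypothesis is equivalent to Hypothesis A of [Kap42]. Under it, the maximal immediate extension of a valued field is unique up to isomorphism [Kap42, Theorem 5]. Hence $f'$ extends to an isomorphism $L_1\cong L_2$, whose restriction to $E_1(x)$ lies in $\mathcal I$. The other direction is symmetric. ∎

**Theorem 5.3.** *Let $k$ be infinite of characteristic $p$, and let $\Gamma\neq0$. If $(k,\Gamma)$ satisfies Kaplansky's hypothesis, then $\mathcal H(k,\Gamma)$ is decidable exactly when $k$ and $\Gamma$ are. Otherwise it codes the finite graphs and is undecidable.*

*Proof.* The first assertion follows from Proposition 5.2, since $k$ and $\Gamma$ are interpretable. The second follows from Corollary 3.8, Proposition 5.1 and Lemma 2.2. ∎

## 6. A definition of the polynomial ring

Let $k$ be an infinite field of characteristic $p$, and let $K$ be any field with $k(t)\subset K\subset k((t))$. We work in $(K,\mathcal O,k)$ with the parameter $t$. As before, $W=\wp(K)+\mathcal O$.

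Let $k'$ be the perfect closure of $k$, and put $Q=k'((t))/k'[[t]]$. For $y=\sum y_nt^n\in K$ and $l\geq0$, define
$$\xi_l(y)=\sum_{n<0}\bigl(y_{(1+pn)p^l}\bigr)^{1/p^{l+1}}\,t^n\in Q.$$
This vanishes for large $l$. We regard $y$ as a code for the sequence $(\xi_l(y))_l$, and read the code through the formula
$$E(y,b,x):\qquad by-tx^p\in W.$$

**Lemma 6.1.** *Let $b\in k$.*

1. *If $E(y,b,x)$ holds, then $x=\sum_l b^{1/p^{l+1}}\xi_l(y)$ in $Q$.*
2. *For $x_0,\dots,x_N\in K$, put $\langle x_0,\dots,x_N\rangle=\sum_l(tx_l^p)^{p^l}$. If $b\in k^{p^{N+1}}$, then $E\bigl(\langle x_0,\dots,x_N\rangle,\ b,\ \sum_l b^{1/p^{l+1}}x_l\bigr)$ holds.*

*Proof.* The map $\xi=\sum_l\xi_l$ is additive and kills $\mathcal O$. Since $\xi_0(z^p)=0$ and $\xi_{l+1}(z^p)=\xi_l(z)$, it kills $W$. Moreover $\xi(tx^p)=x$ and $\xi_l(by)=b^{1/p^{l+1}}\xi_l(y)$. This proves (1). For (2), put $b_l=b^{1/p^{l+1}}\in k$. Then
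$$b\,\langle x_0,\dots,x_N\rangle=\sum_l\bigl(t(b_lx_l)^p\bigr)^{p^l}\equiv t\Bigl(\sum_l b_lx_l\Bigr)^p\pmod W.\qquad∎$$

When $k$ is imperfect, (2) applies only to some $b$, so we need a definable supply of infinite subsets of $k$. For $w\in K$ put
$$D_w=\{b\in k:\exists x\ E(w,b,x)\}.$$
Call $w$ *suitable* if $D_w=k$, or if the $p$-th power map sends $D_w$ onto a proper subset of itself. This is a first-order condition, and it implies that $D_w$ is infinite. For $w=t^{(1-p)p^N}$, Lemma 6.1 gives $D_w=k^{p^{N+1}}$, so this $w$ is suitable.

**Theorem 6.2.** *An element $f\in K$ lies in $k[t]$ if and only if there is $y'\in K$ with the following property. For every $u\in K$ there are $y\in K$ and a suitable $w$ such that, for every $b\in D_w$, some $a\in k$ and $x,x'\in K$ satisfy*
$$E(y',b,a/t),\qquad E(y,b,x),\qquad E(y,b^p,x'),\qquad tx'-x+au-tbfu\in\mathcal O.\tag{6.1}$$
*In particular, $k[t]$ is defined from $t$ by a formula that depends only on $p$.*

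*Proof.* Let $f=\sum_{l=0}^Na_lt^l$, and put $y'=\langle a_0/t,\dots,a_N/t\rangle$. Given $u$, define $x_{N+1}=0$ and $x_l=a_lu+tx_{l+1}$, so that $x_0=fu$. Take $y=\langle x_0,\dots,x_N\rangle$, and $w$ with $D_w=k^{p^{N+1}}$. For $b\in D_w$ put
$$a=\sum_l b^{1/p^{l+1}}a_l,\qquad x=\sum_l b^{1/p^{l+1}}x_l,\qquad x'=\sum_l b^{1/p^l}x_l.$$
The first three conditions in (6.1) hold by Lemma 6.1(2). The last holds because
$$tx'=tbx_0+\sum_l b^{1/p^{l+1}}(x_l-a_lu)=tbfu+x-au.$$

Conversely, suppose that $y'$ has the stated property. Let $\alpha_l\in k'$ be the coefficient of $t^{-1}$ in $\xi_l(y')$, and put $g=\sum_l\alpha_lt^l\in k'[t]$. Fix $u$, choose $y$ and $w$, and abbreviate $\xi_l=\xi_l(y)$. By Lemma 6.1(1), the element $a$ attached to $b\in D_w$ equals $\sum_l b^{1/p^{l+1}}\alpha_l$. Applying the same lemma to $x$ and $x'$, we find that (6.1) gives
$$b\,t(\xi_0-fu)+\sum_l b^{1/p^{l+1}}\bigl(t\xi_{l+1}-\xi_l+\alpha_lu\bigr)=0\quad\text{in }Q.$$
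The functions $b\mapsto b^{1/p^i}$, $i\geq0$, are linearly independent over $k'$ on the infinite set $D_w$. Indeed, a non-trivial finite combination is a non-zero polynomial in $b^{1/p^j}$ for large $j$. Hence
$$t(\xi_0-fu)=0,\qquad\xi_l=\alpha_lu+t\xi_{l+1}\quad(l\geq0).$$
The second family of equations gives $\xi_0=gu$, so $t(g-f)u\in k'[[t]]$. Since $g$ does not depend on $u$, we may take $u=t^{-n}$ for all $n$. We conclude that $f=g\in k'[t]\cap K=k[t]$. ∎

The remaining steps use familiar arguments about polynomial rings, going back to R. Robinson [Rob51].

**Corollary 6.3.** *The set $t^{\mathbb N}$, the operations of $(\mathbb N,+,\cdot)$ on its exponents, and the map sending $(x,t^n)\in\mathcal O\times t^{\mathbb N}$ to the coefficient $x_n$ are definable from $t$, by formulas that depend only on $p$. In particular, $\mathcal H(k,\mathbb Z)$ interprets second-order arithmetic.*

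*Proof.* For $g\in k[t]$ and $b\in k$, the value $g(b)$ is the unique $c\in k$ such that $t-b$ divides $g-c$. The powers of $t$ are the polynomials $m$ with $m(1)=1$ all of whose non-constant divisors are divisible by $t$.

Addition of exponents is multiplication in $K$. Moreover, $i$ divides $j$ if and only if $t^i-1$ divides $t^j-1$. Addition and divisibility define $n^2+n=\operatorname{lcm}(n,n+1)$, and hence multiplication.

Let $m=t^n$. Since $k$ is infinite, a polynomial $g$ has degree at most $n$ if and only if some $h\in k[t]$ satisfies $h(b)=m(b)g(1/b)$ for all $b\in k^\times$. Given $x\in\mathcal O$, take the unique such $g$ with $x-g\in tm\mathcal O$. Then $x_n=h(0)$.

Finally, if $K=k((t))$, every subset of $\mathbb N$ is the support of an element of $\mathcal O$. ∎

**Corollary 6.4.** *Let $k$ be an infinite field of characteristic $p$.*

1. *There is a field $l\equiv k$ with $\mathcal H(l,\mathbb Z)\not\equiv\mathcal H(k,\mathbb Z)$.*
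2. *The henselization of $k(t)$ at $t$, with predicates for $\mathcal O$ and $k$, is not elementarily equivalent to $\mathcal H(k,\mathbb Z)$.*

*Proof.* Corollary 6.3 holds with any uniformizer in place of $t$, so we may form sentences by quantifying over all uniformizers.

(1) Consider the sentence saying that some $x\in\mathcal O$ has every element of $k$ among its coefficients. It holds in $\mathcal H(k,\mathbb Z)$ if and only if $k$ is countable. By the Löwenheim–Skolem theorem, the theory of $k$ has both countable and uncountable models.

(2) Consider the sentence saying that some $x\in\mathcal O\setminus k[t]$ has the following property: for every $d$ there is $n\geq1$ such that $x_i=0$ for $n<i\leq dn$. It holds in $k((t))$, as $x=\sum_n t^{n!}$ shows.

Suppose that such an $x$ were a root of an irreducible $P\in k[t,X]$ of total degree $d$. Choose $n$ for this $d$, and put $g=\sum_{i\leq n}x_it^i$. Then $P(t,g)\neq0$, since $P$ is irreducible and $g\neq x$. But $P(t,g)$ has degree at most $dn$ and valuation at least $v(x-g)>dn$, which is impossible. So the sentence fails in the henselization of $k(t)$. ∎
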